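\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthmA}{Theorem A}
\newtheorem*{mainthmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\out}{\textup{Out}(F_r)}
\newcommand{\os}{\mathcal{X}_r}
\newcommand{\ros}{\mathcal{RX}_r}
\newcommand{\uros}{\mathcal{URX}_r}
\newcommand{\from}{\colon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[A short construction of a dense geodesic line]{A short construction of a dense geodesic line in the $\out$-quotient of reduced Outer Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{AP} Algom-Kfir and Pfaff constructed a Lipschitz geodesic fold ray that is dense, together with its tangent directions, in reduced Outer Space modulo $\out$. We give a short elementary proof of their theorem. Brun's algorithm, ergodic theory, Perron--Frobenius theory and the continuity of fold lines are replaced by one finite folding argument on a graph with integer edge lengths. The proof yields a bi-infinite geodesic that is dense in both directions.
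\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dense geodesics in Outer Space}

Masur \cite{m81} showed that the moduli space of a closed surface contains a Teichm\"uller geodesic that is dense in both directions. This preceded the proofs that the Teichm\"uller flow is ergodic \cite{m82,v82}, and it is a natural first property to ask of a geodesic flow for $\out$. Algom-Kfir and Pfaff established it for rays in the reduced Outer Space $\ros$, equipped with the Lipschitz metric.

\begin{thm}[{\cite[Theorem A]{AP}}]\label{t:AP}
Let $r\geq 2$. Some geodesic fold ray in $\ros$ has dense image in $\ros/\out$.
\end{thm}

Their proof, the only one we are aware of, rests on the ergodicity of Brun's multidimensional continued fraction algorithm. We give a proof using only finite graphs and the compactness of a closed simplex. At no extra cost it gives the following two-sided statement, which contains Theorem \ref{t:AP}.

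\begin{mainthmA}
Let $r\geq 2$. There is a geodesic fold line $\gamma\from\RR\to\ros$ such that $\gamma([0,\infty))$ and $\gamma((-\infty,0])$ both have dense image in $\ros/\out$.
\end{mainthmA}

\begin{rk}
\begin{enumerate}
\item The Lipschitz metric $d$ is asymmetric. As in \cite{AP}, \emph{geodesic} means that $d(\gamma(s),\gamma(t))=t-s$ whenever $s\leq t$.
\item Density in the backward direction was left open in \cite[Remark 1.2(5)]{AP}. We do not address \cite[Question 1.3]{AP}, which asks for the same conclusion in unreduced Outer Space.
\end{enumerate}
\end{rk}

\subsection{Tangent directions}\label{ss:tangent}

The unit tangent bundle $\uros$ proposed in \cite{AP} consists of the points $x\in\ros$, each paired with the germ of a fold path that starts at $x$ and stays in $\ros$. A fold line $\gamma$ lifts to $\tilde\gamma\from\RR\to\uros$ by recording its forward germ at each time. Theorem B of \cite{AP} strengthens Theorem \ref{t:AP} to density of the lifted ray in $\uros/\out$.

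A germ at $x$ is determined by the turn $\tau$ being folded, so we write elements of $\uros$ as $(x,\tau)$. We give $\uros$ the finest topology for which the maps $x\mapsto(x,\tau)$ are continuous on each open simplex. Thus, to approximate $(x,\tau)$, one must come close to $x$ within its own open simplex and then fold the same turn. This is the approximation carried out in \cite[\S 8]{AP} for top-dimensional simplices. We obtain it for simplices of every dimension.

\begin{mainthmB}
The line $\gamma$ in Theorem A can be chosen so that $\tilde\gamma([0,\infty))$ and $\tilde\gamma((-\infty,0])$ both have dense image in $\uros/\out$.
\end{mainthmB}

\subsection{Outline}

We keep the framework of Algom-Kfir and Pfaff. The line is a concatenation of fold paths from a rose $R$ through a graph $G$ to another rose. All folds respect edge orientations, which makes the line a geodesic and keeps it in $\ros$ (\S\ref{s:folds}). The edge lengths of the roses come from an intersection of nested cones (\S\ref{s:line}).

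The difficulty is that the edge lengths at any moment are dictated by the entire future of the line, whereas we need the metric on $G$ to lie in a given open set $U$. In \cite{AP} this is handled by proving that Perron--Frobenius eigenvectors of positive automorphisms are dense, steering the next rose toward such an eigenvector, and showing that rose-to-rose fold paths vary continuously \cite[\S\S 4, 6.3, 7, 8]{AP}.

Our replacement for all of this is Proposition \ref{p:force}. It gives a map $g\from G\to R$ that pulls \emph{every} metric on $R$ back into $U$, up to scale, so that the future no longer matters. To build $g$ we choose integer edge lengths on $G$ for which two directed loops have coprime lengths. Folding unit edges for as long as possible then leads to the rose with unit petals. It remains to force the petals of a rose to have nearly equal lengths, and one explicit automorphism does that.

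We also need an orientation of $G$ and a map $R\to G$. In \cite[\S\S 6.1--6.2]{AP} these come from a decomposition of $G$ into embedded loops with controlled intersections. Since any basis of directed loops will do for us, both are supplied by Robbins' ear decomposition \cite{Rob} (\S\ref{s:ears}).

No result of \cite{AP} is used below. Its results on Brun's algorithm, on the theta subcomplex and on limits of flow lines are not reproved.

\section{Definitions and background}

\subsection{Outer Space and its metric}

Graphs are finite and connected, and $E(G)$ is the set of edges of $G$. An oriented edge $e$ has reverse $\bar e$. A \emph{turn} is a pair $\{e,e'\}$ of distinct oriented edges with a common initial vertex. A \emph{metric} on $G$ is a vector $\ell\in\RR_{>0}^{E(G)}$, and $\vol(\ell)$ is the sum of its coordinates. For any $\ell\in\RR^{E(G)}$ and any edge-path $\alpha$, we write $\ell(\alpha)$ for the sum of $\ell$ along $\alpha$. Inequalities between vectors are coordinatewise.

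Fix $r\geq2$, and let $R$ be the rose with oriented petals $a_1,\dots,a_r$, so that $\pi_1(R)=F_r$.

\begin{df}[Outer Space \cite{cv86}]
A point of $\os$ is a triple $(G,m,\ell)$, where $G$ has no vertex of valence $1$, the \emph{marking} $m\from R\to G$ is a homotopy equivalence, and $\ell$ is a metric. Two triples are identified if they differ by a homothety that respects the markings up to homotopy. In particular, subdividing or rescaling does not change the point. When all valences of $G$ are at least $3$, varying $\ell$ sweeps out an \emph{open simplex}. These simplices partition $\os$. The group $\out$ acts by precomposing markings, and it is transitive on the homotopy classes of markings of each graph. \emph{Reduced Outer Space} $\ros$ consists of the points whose graph has no separating edge.
\end{df}

All we need to know about the topology of $\os$ is that an open set meets each open simplex in a set that is open in the edge-length coordinates.

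\begin{df}[Lipschitz metric]
Represent $x,y\in\os$ by graphs of volume $1$. Then $d(x,y)$ is the logarithm of the infimum of the Lipschitz constants of maps $x\to y$ that respect the markings up to homotopy.
\end{df}

\subsection{Directed graphs}

In a \emph{directed} graph each edge has a preferred orientation, called \emph{positive}. An edge-path or loop is \emph{positive} if all of its edges are. A positive loop never backtracks, so it is shortest in its free homotopy class for every metric.

\begin{df}[Transitive graphs]
A directed graph is \emph{transitive} if each vertex can be reached from each other vertex by a positive path. Equivalently, some positive loop crosses every edge.
\end{df}

A loop that crosses a separating edge must cross it in both directions. Hence a transitive graph has no separating edge, and so no vertex of valence $1$.

\begin{df}[Positive maps]
A map $f\from G\to H$ of directed graphs is \emph{positive} if it is a homotopy equivalence that sends vertices to vertices and each positive edge to a nontrivial positive edge-path. Its \emph{pullback} is the linear map
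\[ f^*\from\RR^{E(H)}\to\RR^{E(G)},\qquad (f^*\ell)(e)=\ell(f(e)). \]
\end{df}

The matrix of $f^*$ has nonnegative integer entries, and $f^*$ takes metrics to metrics. A composition of positive maps is positive, and $(g\circ f)^*=f^*g^*$.

\section{Positive maps and geodesic fold paths}\label{s:folds}

The two lemmas of this section are standard. The first is a case of the usual criterion for a fold path to be a geodesic (see \cite{FM} and \cite[\S 3]{AP}), and the second is Stallings' folding argument \cite{St}. We include the proofs.

\begin{df}[Fold paths]\label{d:fold}
Let $\{c,c'\}$ be a turn in $(G,m,\ell)$ whose two edges have the same length $L$ and distinct terminal vertices. For $0\leq t\leq L$, identify their initial segments of length $t$. Each quotient map is a homotopy equivalence, so we get a path of marked metric graphs, called a \emph{fold}. A \emph{fold path} is a locally finite concatenation of folds in $\os$, with subdivision allowed between folds. It is a \emph{fold ray} or \emph{fold line} if its domain is $[0,\infty)$ or $\RR$.

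If $G$ is directed, the fold is \emph{direction matching} if $c$ and $c'$ are both positive or both negative. The quotient graphs then inherit an orientation.
\end{df}

These folds are the basic fold paths of \cite[\S 3]{AP}, in graphs that may have vertices of valence $2$. Subdivision just allows a fold to stop partway along an edge, as the folds in the ray of \cite{AP} also do.

\begin{lem}\label{l:geodesic}
Let $x_t=(G_t,m_t,\ell_t)$ be a concatenation of direction matching folds that starts at a transitive graph, with the metrics not rescaled. Then every $G_t$ is transitive, so that $x_t\in\ros$, and
\[ d(x_s,x_t)=\log\vol(\ell_s)-\log\vol(\ell_t)\qquad\text{for } s\leq t. \]
\end{lem}

\begin{proof}
Take a positive loop that crosses every edge of the initial graph, and let $L$ be its length. Its image in $G_t$ is again a positive loop of length $L$ that crosses every edge, so $G_t$ is transitive.

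Put $\rho=\vol(\ell_s)/\vol(\ell_t)$, and rescale $G_s$ and $G_t$ to volume $1$. The quotient map $G_s\to G_t$ is now $\rho$-Lipschitz. No homotopic map has a smaller constant, since the minimal length in the class of our loop is $L/\vol(\ell_s)$ in $G_s$ and $L/\vol(\ell_t)$ in $G_t$.
\end{proof}

\begin{lem}\label{l:stallings}
Let $f\from G\to H$ be a positive map of transitive graphs, $m$ a marking of $G$, and $\ell$ a metric on $H$. Then finitely many direction matching folds lead from $(G,m,f^*\ell)$ to $(H,f\circ m,\ell)$ and induce the given orientation on $H$. If $\{e,e'\}$ is a turn such that $f(e)$ and $f(e')$ begin with the same edge, then we may fold that turn first.
\end{lem}

\begin{proof}
Subdivide $G$ so that $f$ sends each edge isometrically to a single edge. If $f$ is not locally injective, choose any turn $\{c,c'\}$ with $f(c)=f(c')$. These edges have equal lengths and are both positive or both negative. Their terminal vertices are distinct, since otherwise $f$ would kill the essential loop $c\,\overline{c'}$. Fold them. The folded graph is transitive and has one edge fewer, and $f$ descends to a positive map on it that still sends edges isometrically to edges.

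Repeating this, we reach a locally injective homotopy equivalence to $H$. It lifts to an equivariant embedding of universal covers, so it is an embedding onto a subgraph carrying $\pi_1(H)$. As $H$ has no vertex of valence $1$, this subgraph is $H$. The final map is thus an isometry that preserves orientations and markings. The last assertion holds because the choice of $\{c,c'\}$ was arbitrary.
\end{proof}

\section{Mapping a rose onto a given graph}\label{s:ears}

In this section $G$ has rank $r$, no separating edges, and all valences at least $3$.

\begin{df}[Admissible turns]
A turn $\{e,e'\}$ is \emph{admissible} if some embedded circle in $G$ contains exactly one of the edges underlying $e$ and $e'$.
\end{df}

\begin{lem}\label{l:admissible}
The graph $G$ has an admissible turn. If a fold path in $\ros$ starts at $G$ by folding $\{e,e'\}$, then $\{e,e'\}$ is admissible.
\end{lem}

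\begin{proof}
At a vertex of an embedded circle, pair an edge of the circle with an edge not on it. This gives an admissible turn.

Now let $G'$ be the result of identifying short initial segments of $e$ and $e'$ to a new edge $c$. This edge ends at a trivalent vertex, where it meets the remainders of $e$ and $e'$. If $G'$ has no separating edge, then $c$ lies on an embedded circle, and that circle contains exactly one of the two remainders. Collapsing $c$ gives back the graph $G$, with the required circle.
\end{proof}

The induction in the next proof is the one Robbins \cite{Rob} used to orient a graph without separating edges. We keep track of a basis along the way.

\begin{prop}\label{p:ears}
Let $\{e,e'\}$ be an admissible turn. Then $G$ has a transitive orientation in which $e$ and $e'$ are positive and for which there is a positive map $h\from R\to G$.
\end{prop}

\begin{proof}
Let $v$ be the vertex of the turn, and let $G_1$ be an embedded circle containing, say, $e$ and not $e'$. Orient $G_1$ cyclically so that $e$ is positive, and let $\alpha_1$ go once around it, starting at $v$.

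Suppose we have a transitively oriented subgraph $G_j\neq G$ containing $G_1$, and positive loops $\alpha_1,\dots,\alpha_j$ forming a basis of $\pi_1(G_j,v)$. Choose an edge $c$ outside $G_j$ with initial vertex in $G_j$. As $c$ does not separate, its terminal vertex can be joined to $G_j$ by a path avoiding $c$. Following $c$ by a shortest such path, possibly trivial, gives an arc $P$, possibly closed, that meets $G_j$ exactly in its endpoints. Orient $P$ from one end to the other. Either direction is allowed, and if $P$ contains the edge $e'$ we choose the one that makes $e'$ positive.

The graph $G_{j+1}=G_j\cup P$ is transitive. Let $\alpha_{j+1}=\beta P\beta'$, where $\beta$ and $\beta'$ are positive paths in $G_j$ from $v$ to the start of $P$ and from the end of $P$ to $v$. Since $G_{j+1}$ is $G_j$ with a single $1$-cell attached, $\alpha_1,\dots,\alpha_{j+1}$ is a basis of $\pi_1(G_{j+1},v)$. The process ends with $G_r=G$, and we set $h(a_j)=\alpha_j$.
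\end{proof}

\section{Mapping a graph to a rose while prescribing its metric}\label{s:force}

The following is the main step. A \emph{cone} is a set invariant under multiplication by positive scalars.

\begin{prop}\label{p:force}
Let $G$ be a transitive graph of rank $r$, let $\{e,e'\}$ be a turn of positive edges, and let $U\subset\RR_{>0}^{E(G)}$ be a nonempty open cone. Then there is a positive map $g\from G\to R$ such that
\begin{enumerate}
\item $g(e)$ and $g(e')$ begin with the same edge, and
\item $g^*\ell\in U$ for every nonzero $\ell\in\RR^r_{\geq0}$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: Choosing integer lengths.}
Let $v$ be the vertex of the turn. Complete $e$ and $e'$ to positive loops $\alpha$ and $\alpha'$ by shortest positive paths back to $v$. These return paths use no edge leaving $v$. Hence $\alpha'$ crosses $e'$ exactly once, and $\alpha$ does not cross it.

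Choose an integer vector $n\in U$. Let $N\geq2$ be a multiple of $n(\alpha)$ that is so large that
\begin{equation}\label{e:box}
\{x \mid n\leq x\leq(1+1/N)^2\,n\}\subset U.
\end{equation}
Let $\lambda$ be the metric obtained from $Nn$ by adding $1$ to the length of $e'$, so that $Nn\leq\lambda\leq(N+1)n$. Then $\lambda(\alpha)=Nn(\alpha)$ divides $N^2$, while $\lambda(\alpha')\equiv1\pmod N$. So $\lambda(\alpha)$ and $\lambda(\alpha')$ are coprime.

\smallskip
\textbf{Step 2: Folding to the unit rose.}
Subdivide $(G,\lambda)$ into edges of length $1$. For as long as there are two positive edges with the same initial vertex and distinct terminal vertices, fold them. Since $N\geq2$, we may begin with the first unit edges of $e$ and $e'$, and we do so. Each fold removes a vertex, so the process stops at a transitive graph $H$ of rank $r$ with unit edges.

In $H$, all positive edges leaving a vertex $u$ end at the same vertex $s(u)$. By transitivity, $s$ permutes the vertices in a single cycle. The number of vertices therefore divides the length of every positive loop. In particular it divides both $\lambda(\alpha)$ and $\lambda(\alpha')$, so $H$ has just one vertex. Identify $H$ with $R$, respecting orientations. We have built a positive map $p\from G\to R$ such that $p(e)$ and $p(e')$ begin with the same edge and
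\[ p^*\one=\lambda,\qquad\text{where }\one=(1,\dots,1). \]

\smallskip
\textbf{Step 3: Making the petals nearly equal.}
Put $w=a_1(a_2\cdots a_r)^N$. Then $w,a_2,\dots,a_r$ is a basis of $F_r$, and hence so is $w,wa_2,\dots,wa_r$. Thus
\[ \varphi(a_1)=w,\qquad \varphi(a_i)=wa_i\quad(2\leq i\leq r) \]
defines a positive map $\varphi\from R\to R$. The map $g=\varphi\circ p$ satisfies (1).

If $\ell\in\RR^r_{\geq0}$ is nonzero, then $\ell(w)>0$, and $\ell(a_i)\leq\ell(w)/N$ for $i\geq2$. That is,
\[ \one\leq\frac{\varphi^*\ell}{\ell(w)}\leq(1+1/N)\,\one. \]
Applying the nonnegative matrix $p^*$ gives
\[ Nn\leq\lambda\leq\frac{g^*\ell}{\ell(w)}\leq(1+1/N)\,\lambda\leq(1+1/N)^2\,Nn. \]
Since $U$ is a cone, (2) follows from \eqref{e:box}.
\end{proof}

\begin{rk}
Although we do not need it, the case $G=R$ recovers \cite[Theorem D]{AP}, the density of Perron--Frobenius eigenvectors of positive automorphisms. Indeed, $g^*$ is then the transition matrix of a positive automorphism. Its Perron--Frobenius eigenvector is a positive multiple of its own image, and so lies in $U$.
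\end{rk}

\section{Constructing the fold line}\label{s:line}

Consider the triples $(G,\tau,U)$ in which
\begin{itemize}
\item $G$ is one of the finitely many graphs of rank $r$ with no separating edges and all valences at least $3$,
\item $\tau$ is an admissible turn of $G$, and
\item $U$ is the cone on a nonempty member of a fixed countable basis of open sets for the simplex of volume $1$ metrics on $G$.
\end{itemize}
There are countably many. List them as $(G_k,\tau_k,U_k)$, $k\in\ZZ$, so that each occurs for infinitely many $k>0$ and for infinitely many $k<0$. Propositions \ref{p:ears} and \ref{p:force}, applied to the $k$th triple, give a transitive orientation of $G_k$ and positive maps $h_k$ and $g_k$. We arrange these in a sequence
\[ \cdots\longrightarrow R\xrightarrow{\ h_k\ }G_k\xrightarrow{\ g_k\ }R\xrightarrow{\ h_{k+1}\ }G_{k+1}\xrightarrow{\ g_{k+1}\ }R\longrightarrow\cdots. \]
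Compatible metrics are found by intersecting nested cones, as in \cite[\S 3]{AP}.

\begin{lem}\label{l:metrics}
There are metrics $\ell_k$ on $R$, for $k\in\ZZ$, with $\ell_k=h_k^*g_k^*\ell_{k+1}$. They satisfy $\vol(\ell_k)\geq r\vol(\ell_{k+1})$.
\end{lem}

\begin{proof}
Let $M_k=h_k^*g_k^*$. Since $g_k\circ h_k$ is positive, $M_k$ is the matrix of the isomorphism it induces on $H^1(R;\RR)$, so $M_k$ is invertible. By Proposition \ref{p:force}(2), $M_k$ sends each standard basis vector to a metric. Its entries are therefore positive integers.

The closed cones $M_0M_1\cdots M_j(\RR^r_{\geq0})$, $j\geq0$, are nested, and each meets the compact simplex $\{x\geq0\mid\sum x_i=1\}$. So they have a nonzero vector $\ell_0$ in common. The equations $\ell_k=M_k\ell_{k+1}$ now determine a nonzero vector $\ell_k$ for every $k\in\ZZ$. It is nonnegative: for $k>0$ by the choice of $\ell_0$, and for $k<0$ because the matrices are nonnegative. Since all entries of $M_k$ are at least $1$, every coordinate of $\ell_k$ is at least the sum of the coordinates of $\ell_{k+1}$. Thus $\ell_k$ is a metric and the volume inequality holds.
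\end{proof}

\begin{proof}[Proof of Theorems A and B]
Choose markings $m_k$ of $R$ with $m_0=\mathrm{id}$ and $m_{k+1}\simeq g_k\circ h_k\circ m_k$ for all $k\in\ZZ$. Set
\[ x_k=(R,\,m_k,\,\ell_k),\qquad y_k=(G_k,\,h_k\circ m_k,\,g_k^*\ell_{k+1}). \]
Lemma \ref{l:stallings}, applied to $h_k$ and to $g_k$, gives direction matching folds leading from $x_k$ to $y_k$ and from $y_k$ to $x_{k+1}$. By Proposition \ref{p:force}(1) we may arrange that $\tau_k$ is the first turn folded after $y_k$. By Proposition \ref{p:force}(2) the metric of $y_k$ lies in $U_k$. Let $\gamma$ be the concatenation of all these folds.

\smallskip
\textbf{The line is a geodesic in $\ros$.}
Before rescaling, the volume is continuous and strictly decreasing along $\gamma$. By Lemma \ref{l:metrics} it tends to $0$ in forward time and to $\infty$ in backward time. So $t=-\log\vol$ parametrizes $\gamma$ by all of $\RR$. Lemma \ref{l:geodesic}, applied from each $x_k$ onward, shows that $\gamma$ lies in $\ros$ and that $d(\gamma(s),\gamma(t))=t-s$ for $s\leq t$.

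\smallskip
\textbf{Both halves are dense.}
Let $W$ be a nonempty open $\out$-invariant subset of $\uros$. By Lemma \ref{l:admissible}, every element of $\uros$ is given by an admissible turn. So there are a triple $(G,\tau,U)$ on our list and a marking $m$ such that $((G,m,\ell),\tau)\in W$ for all $\ell\in U$. By invariance, the same holds for every marking of $G$. Hence the point $(y_k,\tau_k)$ of $\tilde\gamma$ lies in $W$ whenever $(G_k,\tau_k,U_k)=(G,\tau,U)$. This happens at arbitrarily large positive and negative times, which proves Theorem B.

In the same way, a nonempty open invariant subset of $\ros$ contains all the points $(G,m,\ell)$ with $\ell\in U$, for some $G$ and $U$ as above. Since $G$ has an admissible turn, the subset contains $y_k$ for infinitely many $k$ of each sign. This proves Theorem A.
\end{proof}

\end{document}
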